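\documentclass[pra,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Dynamical localization of interacting bosons at finite density in one-dimensional quasi-periodic potentials: rigorous bounds for any system size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a proof that suddenly switching on a strong incommensurate lattice freezes the site occupations of a one-dimensional Bose gas. Let $J$ be the tunneling energy, $\Delta$ the amplitude of the site energies, and $\lambda=\ln(\Delta/J)$. In the Bose-Hubbard chain, all but a small fraction of the sites keep their occupation up to times $J^{-1}\exp(c\lambda^2/\ln\lambda)$. This holds for almost every ratio of the lattice periods, for every phase and interaction strength, at finite density, and uniformly in the system size. For algebraic irrational ratios, such as the golden ratio, we obtain $J^{-1}\exp(c\lambda^{6/5})$. The freezing carries over to the continuum gas in a deep lattice, again uniformly in size. A quenched superfluid therefore loses and regains its first-order coherence without becoming a Mott insulator, and a Mott insulator can melt only at rare resonant sites. For the fermionized Mott state we prove stability in the continuum for all times, provided the secondary lattice is weaker than the gap.
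\end{abstract}

\maketitle

\section{Introduction}

Bichromatic optical lattices have made it possible to observe the localization of free matter waves~\cite{Roati} and the persistence of density patterns in interacting gases~\cite{Schreiber,Lukin}. For a single particle the phenomenon is understood rigorously~\cite{Jito}. With interactions, a quasi-periodic potential is expected to favor localization because it lacks rare regions of weak disorder~\cite{Iyer}. The long-time behavior of large systems nevertheless remains disputed~\cite{Sirker}.

Marino, Caracanhas, Bagnato and Chakrabarti~\cite{Marino} simulated the sudden introduction of the secondary lattice for up to ten bosons in up to nine wells (see also Ref.~\cite{Chavda}). They reported four scenarios: collapse and revival of a superfluid, ``dynamical Mott localization'' of a fragmented superfluid, partial melting of a Mott state, and resilience of a fermionized Mott state. Such simulations cannot tell which of these features survive in large systems or at long times.

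Rigorous results with interactions include ground-state localization of weakly interacting fermions~\cite{Mastro}, localization of the disordered Tonks-Girardeau gas~\cite{SW}, and slow transport in the Bose-Hubbard model at very high density~\cite{Bols}. For random spin chains, De Roeck \emph{et al.}~\cite{DHMP} proved quasi-localization up to times $\exp(c\lambda^{2-\epsilon})$, where $e^{-\lambda}$ is the small coupling. Full many-body localization is known for random chains under a level-statistics assumption or with heavy-tailed couplings~\cite{Imbrie,Borgnia}. For the cosine potential, the closest results build barriers by normal forms~\cite{WZ,CSW}. Mi \emph{et al.}~\cite{Mi} confine a classical wave packet of finite mass for times $\exp(c\lambda^{1+\mu})$, with $\mu<1/2$. Sun~\cite{Sun} obtains a suppression factor of the same order for information crossing one barrier in a spin chain. Both exclude a set of frequencies that depends on the phase and on the coupling.

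In this work we treat the quantum gas at finite density, with unbounded occupations and arbitrary interaction strength. We raise the exponent from $\lambda^{1+\mu}$ to $\lambda^2/\ln\lambda$, for a full-measure set of frequencies that is independent of the phase and the couplings. We also cover explicit frequencies. Two steps are, to our knowledge, new. A lower bound on integer polynomials shows that long resonant regions do not exist at all. The resulting dense array of barriers then stops bosons from piling up, which would otherwise invalidate perturbation theory. The results are asymptotic, and we do not evaluate their constants.

Section~\ref{sec:system} defines the model. Section~\ref{sec:methods} constructs the barriers, and Sec.~\ref{sec:initial} treats the prequench states. Section~\ref{sec:quench} contains the theorems on the dynamics, and Sec.~\ref{sec:conclusion} concludes. Two technical proofs are given in the appendices.

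\section{System and Protocol}\label{sec:system}

We set $\hbar=2m=1$ and take the primary lattice spacing as the unit of length, so that $E_r=\pi^2$. The $N$ bosons are governed by
\begin{equation}\label{cont}
\mathcal H=\sum_{a}[h+v](x_a)+g\sum_{a<a'}\delta(x_a-x_{a'}),\qquad
h=-\partial_x^2+V_p\sin^2\pi x,\qquad v=V_d\cos^2(\pi\beta x+\phi/2),
\end{equation}
with $g\ge0$ and $\beta>0$. Reference~\cite{Marino} corresponds to $\beta=k_d/k_p$ and $\phi=\pi$. The gas is prepared at $V_d=0$, and $V_d$ is switched on at $t=0$.

The deep-lattice limit of Eq.~\eqref{cont}, justified in Theorem~\ref{th:cont}, is the Bose-Hubbard chain $H=D+V$ on a finite or infinite interval $\Lambda\subset\mathbb Z$:
\begin{equation}\label{BH}
D=\sum_j\Big[\varepsilon_jn_j+\frac U2n_j(n_j-1)\Big],\qquad
V=-J\sum_j(b_j^\dagger b_{j+1}+\text{h.c.}),\qquad
\varepsilon_j=\Delta\cos(2\pi\beta j+\phi).
\end{equation}
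We write $\eta=J/\Delta$, $\lambda=\ln(1/\eta)$ and $z=e^{2\pi i\beta}$. Expectations at time $t$ are $\av\cdot_t$, and $O(t)=e^{iHt}Oe^{-iHt}$.

Fix $\kappa\in(0,1]$. An $N$-particle vector $\psi$ with $\|\psi\|\le1$ is \emph{admissible} if
\begin{equation}\label{adm}
\av{\psi|e^{\kappa n_j}|\psi}\le2\quad\text{for all }j .
\end{equation}
No stationarity or product structure is assumed. In Secs.~\ref{sec:methods} and \ref{sec:quench}A--B, the constants $C,c>0$ and the smallness threshold for $\eta$ depend only on $\beta$ and $\kappa$. They never depend on $N$, $\Lambda$, $U$ or $\phi$.

\section{Methods}\label{sec:methods}

\subsection{Absence of long resonant regions}

The \emph{length} of a polynomial is the sum of the moduli of its coefficients.

\begin{lemma}\label{lem:arith}
Let $P\ne0$ be an integer polynomial of degree at most $n\ge1$ and length at most $Y$.
(i) For almost every $\beta$, $\ln|P(z)|\ge-C_\beta\,n\ln(2nY)$.
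(ii) For algebraic irrational $\beta$, $\ln|P(z)|\ge-C_\beta(n+\ln Y)^5$.
\end{lemma}

Part (i) is proved in Appendix~\ref{app:arith}. Part (ii) is a weak form of the known transcendence measure for $z=(-1)^{2\beta}$~\cite{Wald}. We also use $|z^k-1|\ge ck^{-2}$ for $k\ge1$. This holds for almost every $\beta$, and for algebraic irrationals by Roth's theorem~\cite{Roth}.

We choose an order of perturbation theory $p$, an occupation cutoff $K$ and a time $T$:
\begin{equation}\label{par}
p=\begin{cases}\lfloor c_0\lambda/\ln\lambda\rfloor&\text{in case (i)},\\ \lfloor c_0\lambda^{1/5}\rfloor&\text{in case (ii)},\end{cases}
\qquad K=\lceil\lambda^4\rceil,\qquad JT=\tau=\eta^{-p/4}.
\end{equation}
For small $c_0$, Lemma~\ref{lem:arith} gives
\begin{equation}\label{low}
|P(z)|\ge\eta^{1/8}
\end{equation}
for every nonzero integer Laurent polynomial of length at most $\lambda^8$ whose exponents span at most $40p$.

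Bond $b\in\mathbb Z$ joins sites $b$ and $b+1$. We call it \emph{resonant} if
\begin{equation}\label{res}
\Big|\sum_{|i-b|\le p}k_i\varepsilon_i+mU\Big|<\Delta\eta^{1/2}
\end{equation}
for some integers $k_i,m$ with $0<\sum|k_i|\le2p$ and $|m|\le pK$. A site is resonant if one of its two bonds is.

\begin{lemma}\label{lem:walls}
For small $\eta$ and all $U,\phi$:
(a) at least one of the bonds $b$, $b+5p$, $b+15p$ is nonresonant;
(b) in any interval of at least $\eta^{-1/12}$ sites, the fraction of resonant sites is at most $\eta^{1/13}$.
\end{lemma}

\begin{proof}
(a) Suppose all three bonds satisfy Eq.~\eqref{res}, with data $(k^{(a)},m_a)$, $a=1,2,3$. Put $P_a(x)=\sum_ik_i^{(a)}x^{i-b}$ and $\theta=2\pi\beta b+\phi$. The matrix with rows $(P_a(z),P_a(1/z),m_a)$ maps $(e^{i\theta}/2,e^{-i\theta}/2,U/\Delta)$ to a vector whose entries have modulus below $\eta^{1/2}$.

Its determinant is $m_1R_{23}-m_2R_{13}+m_3R_{12}$ evaluated at $z$, where
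\[
R_{aa'}(x)=P_a(x)P_{a'}(1/x)-P_{a'}(x)P_a(1/x).
\]
The six products appearing here are nonzero. Their exponents lie within $2p$ of $\pm5p$, $\pm10p$ and $\pm15p$, and these six ranges are disjoint. Unless all $m_a$ vanish, the determinant is therefore a nonzero Laurent polynomial of length at most $24p^3K\le\lambda^8$. By Eq.~\eqref{low}, its modulus is at least $\eta^{1/8}$. Cramer's rule for the first component bounds the same modulus by $24p^2K\eta^{1/2}$, a contradiction. If all $m_a$ vanish, the first two rows give $\eta^{1/8}\le|R_{12}(z)|\le8p\eta^{1/2}$, again a contradiction.

(b) Let $\ell=\lfloor\eta^{-1/12}\rfloor$. Fix $m$ and a pattern $k$ relative to the bond, with polynomial $P$. Suppose that this pair makes three out of $\ell$ consecutive bonds resonant. The three points $e^{i(2\pi\beta b+\phi)}P(z)$ then lie in a strip of width $2\eta^{1/2}$. They also lie on a circle of radius $r\ge\eta^{1/8}$, at mutual distances at least $cr\ell^{-2}$.

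Each altitude of their triangle is a product of two sides divided by $2r$, so it is at least $c\eta^{1/8+1/3}>2\eta^{1/2}$. The width of a triangle is its smallest altitude, so it cannot fit in the strip. Each pair $(k,m)$ thus accounts for at most two of the $\ell$ bonds. There are at most $2^{6p+2}(2pK+1)=\eta^{-o(1)}$ pairs, which proves (b).
\end{proof}

\subsection{Barriers in a truncated chain}

For a finite set $W\subset\Lambda$, let $\Pi_R$ project on configurations with $n_i\le R$ for all $i\in W$. Let $H_{W,R}$ consist of the terms of $H$ inside $W$, compressed by $\Pi_R$. Write $\psi^R(t)=e^{-iH_{W,R}t}\Pi_R\psi$. In this subsection $R=K$, all operators are compressed, and $N_{\le b}=\sum_{i\in W,\,i\le b}n_i$.

\begin{lemma}\label{lem:charge}
For each nonresonant bond $b$ there is a self-adjoint $Q_b$ such that
\[
\|Q_b-N_{\le b}\|\le2\eta^{2/5},\qquad \|[H_{W,K},Q_b]\|\le J\eta^{p/3}.
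\]
\end{lemma}

\begin{proof}
We use a recursion of the kind employed for local integrals of motion in Ref.~\cite{Ros}. Set $A_0=N_{\le b}$ and $B_r=[V,A_{r-1}]$. In the occupation basis, define
\[
(A_r)_{\mathbf{nn}'}=-\frac{(B_r)_{\mathbf{nn}'}}{D_{\mathbf n}-D_{\mathbf n'}},\qquad 1\le r\le p,
\]
where the numerator is nonzero, and $(A_r)_{\mathbf{nn}'}=0$ elsewhere.

Inductively, $A_{r-1}$ is real symmetric, so $B_r$ is real antisymmetric and has zero diagonal. Moreover, $B_r$ acts on $[b-r+1,b+r]$ and connects only configurations related by $r$ hops. Each hop changes $\sum n_i(n_i-1)/2$ by at most $K$. Every denominator therefore has the form in Eq.~\eqref{res} and has modulus at least $\Delta\eta^{1/2}$. Since $D$ is a sum of on-site terms, $A_r$ has the same support as $B_r$. It is real symmetric and satisfies $[D,A_r]=-B_r$.

Let $\|\cdot\|_*$ be the largest absolute row sum. It bounds the operator norm of symmetric and antisymmetric matrices, and it is at most $2JK$ for one bond of $V$. Thus $\|B_1\|_*\le2JK$ and $\|B_{r+1}\|_*\le12pJK\|A_r\|_*$. It follows that
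\begin{equation}\label{AB}
\|A_r\|_*\le(12pK\eta^{1/2})^r\le\eta^{2r/5},\qquad \|B_{p+1}\|_*\le12pJK\eta^{2p/5}.
\end{equation}
For $Q_b=\sum_{r=0}^pA_r$ the commutator telescopes to $[H_{W,K},Q_b]=B_{p+1}$.
\end{proof}

If bond $b$ is not inside $W$, then $Q_b=N_{\le b}$ is exactly conserved. The next lemma shows that the barriers make the cutoff harmless.

\begin{lemma}\label{lem:pile}
Let $\psi$ be admissible, $|W|\le C\tau^4$, $R\ge K$ and $|t|\le T$. Then $\|\psi^R(t)-\psi^K(t)\|\le e^{-c\lambda^3}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:walls}(a), the nonresonant bonds cut $W$ into blocks of at most $16p$ sites. Let $\mathcal N$ be the particle number of one block, and let $M$ be the difference of the charges $Q_b$ at its two ends.

For $|s|\le1$, conjugation by $e^{s\mathcal N}$ multiplies the entries of $A_r$ and $B_r$ by at most $e^r$. Equation~\eqref{AB} therefore gives $\|e^{s\mathcal N}(M-\mathcal N)e^{-s\mathcal N}\|\le1$. Differentiating in $s$ and applying Gronwall's inequality shows that $e^{s\mathcal N}e^{-sM}$ and its inverse have norm at most $e$. Consequently, for $a=\kappa/(32p)$,
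\[
\|e^{aM}H_{W,K}e^{-aM}-H_{W,K}\|\le\int_0^a\|e^{sM}[M,H_{W,K}]e^{-sM}\|\,ds\le2e^{p+3}\cdot12pJK\eta^{2p/5}\le\frac1T .
\]
Hence $\|e^{aM}e^{-iH_{W,K}t}e^{-aM}\|\le e$, and so $\|e^{a\mathcal N}e^{-iH_{W,K}t}e^{-a\mathcal N}\|\le e^3$.

H\"older's inequality and Eq.~\eqref{adm} give $\|e^{a\mathcal N}\psi\|^2\le2$. For every $i\in W$ we conclude that
\[
\|\one[n_i=K]\psi^K(t)\|\le Ce^{-aK}\le Ce^{-\kappa\lambda^3/32}.
\]
The operator $H_{W,R}-H_{W,K}$ acts on $\psi^K(t)$ only through hops onto sites with $n_i=K$. The resulting vector has norm at most $CJK|W|e^{-aK}$. Also $\|(1-\Pi_K)\psi\|^2\le2|W|e^{-\kappa K}$. Duhamel's formula and $\tau\le e^{\lambda^2}$ finish the proof.
\end{proof}

\subsection{Reduction to a finite window}

The next lemma is a crude bosonic light-cone estimate; see Refs.~\cite{Schuch,KVS} for the method and for sharper bounds. We prove it in a form that also applies in the continuum. A \emph{test observable} is an operator on finitely many sites that vanishes when their total occupation exceeds some bound.

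\begin{lemma}\label{lem:window}
In this lemma $\tau\ge2$ and $\eta$ are arbitrary. Let $\psi$ be admissible and $|t|\le\tau/J$. Then $\av{n_j^q}_t\le C_q\tau^q$ for every integer $q\ge1$. Let $O$ be bounded and act on a finite set $X$. Let $W$ be the set of sites within distance $\tau^4$ of $X$, and let $R=\lceil\tau^2\rceil$. Then
\begin{equation}\label{window}
\big|\av O_t-\av{\psi^R(t)|O|\psi^R(t)}\big|\le C\|O\|\tau^{-5},
\end{equation}
where $C$ depends only on $\kappa$ and $|X|$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $0<\zeta\le1/2$ and any $R\ge1$, put
\[
y_i=e^{-|i-j|/\tau},\qquad Z=1+\sum_i(y_i-\zeta)_+n_i,\qquad F=\min(Z,R)^q .
\]
Then $F-R^q$ is a test observable. Let $I$ be its support enlarged by one site on each side. A hop across $(i,i+1)$ changes $Z$ by at most $2\min(y_i,y_{i+1})/\tau\le1$. The amplitudes of such hops add up to at most $2J(n_i+n_{i+1})$. Using $2|\psi_{\mathbf n}\psi_{\mathbf n'}|\le|\psi_{\mathbf n}|^2+|\psi_{\mathbf n'}|^2$, we find
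\[
\pm i[H,F]\le\frac{C_qJ}{\tau}Z^{q-1}\one[Z\le R+1]\sum_{i\in I}y_in_i\le\frac{C_qJ}\tau\big(F+R^{q-1}\zeta N_I\big),
\]
where $N_I=\sum_{i\in I}n_i$. Minkowski's inequality gives $\av F_0\le C_q\tau^q$. By Gronwall's inequality,
\begin{equation}\label{mom}
\av{\min(n_j,R)^q}_t\le C_q\Big(\tau^q+R^{q-1}\zeta\sup_s\av{N_I}_s\Big).
\end{equation}
Letting $\zeta\to0$ and then $R\to\infty$ proves the moment bound. For $R=\lceil\tau^2\rceil$ and $q=30$ we obtain $\av{1-\Pi_R}_t\le C\tau^{-26}$.

\emph{Step 2.} Consider the test observable $O_s=e^{iH_{W,R}(t-s)}\Pi_RO\Pi_Re^{-iH_{W,R}(t-s)}$. Its expectation obeys $\partial_s\av{O_s}_s=i\av{[H-H_{W,R},O_s]}_s$, and two kinds of terms contribute.

The first kind is $(1-\Pi_R)V^+O_s$ and its counterpart with the opposite order, where $V^+$ contains the bonds touching $W$. By Cauchy-Schwarz and Step 1, these contribute at most $CJR|W|\,\tau^{-13}\|O\|\le CJ\tau^{-7}\|O\|$.

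The second kind comes from a bond joining $i\in W$ to $i'\notin W$. It contains $b_{i'}^\dagger[\Pi_Rb_i\Pi_R,O_s]$ or the conjugate hop. The Lieb-Robinson bound, which does not depend on on-site terms~\cite{NRSS}, bounds this commutator by $C\sqrt R\|O\|\exp(CJR|t|-\tau^4)$. The factor $b_{i'}^\dagger$ costs $(1+\av{n_{i'}}_s)^{1/2}$, so these terms are negligible.

Integrating over $s$ and using $|\av O_t-\av{\Pi_RO\Pi_R}_t|\le C\|O\|\tau^{-13}$ gives Eq.~\eqref{window}.
\end{proof}

Now return to the parameters in Eq.~\eqref{par}. Let $O$ be either $(n_j-m)^2$ with $0\le m\le K$, or $b_i^\dagger b_j$. Cutting $O$ off at occupation $R=\lceil\tau^2\rceil$ gives an operator of norm at most $C\tau^4$. By the moment bound, the cutoff changes the expectation by less than $C/\tau$. Lemmas~\ref{lem:window} and \ref{lem:pile} then yield
\begin{equation}\label{reduce}
\big|\av O_t-\av{\psi^K(t)|O|\psi^K(t)}\big|\le C/\tau,\qquad|t|\le T .
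\end{equation}

\section{Occupations in the initial setups}\label{sec:initial}

Fock states with bounded occupations are admissible for small $\kappa$. So are the condensates
\begin{equation}\label{bec}
\psi=\frac1{\sqrt{N!}}\Big(\sum_kc_kb_k^\dagger\Big)^N|0\rangle,\qquad \sum_k|c_k|^2=1,\qquad N|c_k|^2\le\rho,
\end{equation}
because $\av{e^{\kappa n_j}}\le\exp[\rho(e^\kappa-1)]$. The interacting prequench ground states also qualify, whether they are superfluid or insulating. Related concentration bounds appear in Ref.~\cite{KK}.

\begin{lemma}
For $\Delta=0$ and $U>0$, the ground state of $N\le\rho S$ bosons on $S$ sites is admissible, with $\kappa$ depending only on $\rho$ and $J/U$.
\end{lemma}

\begin{proof}
Let $E_N$ be the ground-state energy. By the Perron-Frobenius theorem, it is also the lowest energy without any symmetry constraint. Adding one particle in the uniform orbital therefore gives $E_{L+1}\le E_L+UL/S$.

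The terms of $H$ that do not involve site $j$ are thus bounded below by $E_{N-n_j}\ge E_N-U\rho n_j$. Inserting this in $\av{e^{n_j}(H-E_N)}=0$, and bounding the two bonds at $j$ as in Step 1 above, gives
\[
U\av{e^{n_j}n_j[(n_j-1)/2-\rho]}\le CJ\av{e^{n_j}(n_{j-1}+n_j+n_{j+1})}.
\]
Choose $j$ to maximize $\av{n_je^{n_j}}$, and use $be^a\le ae^a+be^b$ for $a,b\ge0$. This gives $\av{n_je^{n_j}(n_j-n_0)}\le0$ with $n_0=1+2\rho+C'J/U$. Hence
\[
\av{n_je^{n_j}}\le\av{n_je^{n_j}(n_0+1-n_j)}\le(n_0+1)^2e^{n_0+1}.
\]
Thus $\av{e^{n_i}}$ is bounded for all $i$, and Jensen's inequality gives Eq.~\eqref{adm} for small $\kappa$.
\end{proof}

\section{Quench dynamics in the quasi-periodic lattice}\label{sec:quench}

\subsection{Arbitrary filling, dynamical localization of the occupations}

\begin{theorem}\label{th:main}
For almost every $\beta$, for every algebraic irrational $\beta$, and for each $\kappa$, there are $c,\eta_0>0$ with the following property. Let $\eta\le\eta_0$, and let $U\ge0$, $\phi$, $\Lambda$ and $N$ be arbitrary. For every admissible $\psi$, every nonresonant site $j$, and every $f$ with $|f(n)-f(n')|\le|n-n'|$,
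\begin{equation}\label{main}
\big\|[f(n_j(t))-f(n_j)]\psi\big\|\le\eta^{1/3}
\qquad\text{for}\qquad
J|t|\le\begin{cases}\exp(c\lambda^2/\ln\lambda)&\text{(almost every $\beta$)},\\ \exp(c\lambda^{6/5})&\text{(algebraic $\beta$)}.\end{cases}
\end{equation}
Resonant sites make up at most a fraction $\eta^{1/13}$ of any interval of at least $\eta^{-1/12}$ sites. A given site is resonant for at most a fraction $\eta^{1/13}$ of the phases $\phi$.
\end{theorem}

\begin{proof}
The times in Eq.~\eqref{main} do not exceed $T$ if $c$ is small. Since $n_j=N_{\le j}-N_{\le j-1}$, Lemma~\ref{lem:charge} shows that in the truncated chain
\[
\|n_j(t)-n_j\|\le8\eta^{2/5}+2\tau\eta^{p/3}\le10\eta^{2/5}.
\]
Each vector $\psi_m=\one[n_j=m]\psi$ is admissible. For $m\le K$, Eq.~\eqref{reduce} therefore gives, for the full dynamics,
\[
\|[f(n_j(t))-f(n_j)]\psi_m\|^2\le\|(n_j-m)e^{-iHt}\psi_m\|^2\le100\eta^{4/5}+C/\tau .
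\]
These $K+1$ norms add up to at most $CK\eta^{2/5}\le\eta^{1/3}/2$.

It remains to treat $\psi_>=\one[n_j>K]\psi$. We may assume $f(0)=0$, so that $|f(n)|\le n$. The moment bound of Lemma~\ref{lem:window} gives
\[
\|n_je^{-iHt}\psi_>\|^2\le\|\psi_>\|\,\|n_j^2e^{-iHt}\psi_>\|\le C\tau^2e^{-\kappa K/2},
\]
also at $t=0$. This is negligible, and Eq.~\eqref{main} follows.

The density of resonant sites is bounded in Lemma~\ref{lem:walls}(b). Shifting $j$ by one is equivalent to shifting $\phi$ by $2\pi\beta$, so averaging that bound over $\phi$ gives the last claim.
\end{proof}

The choice $f(n)=\one[n=m]$ shows that the counting statistics of a nonresonant site are frozen. The choice $f(n)=n$ gives, for nonresonant $i$ and $j$ and any $\nu$,
\begin{equation}\label{frozen}
|\av{n_in_j}_t-\av{n_in_j}_0|\le C\eta^{1/3},\qquad
\Big|\av{(n_j-\nu)^2}_t^{1/2}-\av{(n_j-\nu)^2}_0^{1/2}\Big|\le\eta^{1/3}.
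\end{equation}
The second inequality works in both directions. A Mott state of filling $\nu$ keeps its small number fluctuations, even when $\Delta\gg U$, so it can melt only at resonant sites. A superfluid keeps its large number fluctuations, so it cannot turn into a Mott state.

\subsection{Superfluid, collapse and revival without Mott localization}

\begin{theorem}\label{th:phase}
In the setting of Theorem~\ref{th:main}, for any two nonresonant sites $i\ne j$ and $|t|\le T$,
\begin{equation}\label{phase}
\Big|\av{b_i^\dagger b_j}_t-e^{i(\varepsilon_i-\varepsilon_j)t}\av{b_i^\dagger e^{iU(n_i-n_j)t}b_j}_0\Big|\le\eta^{1/3}(1+J|t|).
\end{equation}
\end{theorem}

\begin{proof}
By Eq.~\eqref{reduce} we may work in the truncated chain. Put
\[
O_s=e^{iDs}b_i^\dagger b_je^{-iDs}=e^{i(\varepsilon_i-\varepsilon_j)s}\,b_i^\dagger e^{iU(n_i-n_j)s}b_j .
\]
This operator acts on sites $i$ and $j$ and has norm at most $K$. Let $V'$ contain the bonds touching these sites. They are nonresonant, so dividing by energy differences solves $[D,Y]=V'$, with $Y$ acting on at most six sites and $\|Y\|\le8K\eta^{1/2}$.

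For $X_s=O_s-[Y,O_s]$, the Jacobi identity gives
\[
\partial_sX_s-i[H_{W,K},X_s]=i[V,[Y,O_s]],
\]
whose norm is at most $CJK^3\eta^{1/2}$. Integration shows that the Heisenberg evolution of $b_i^\dagger b_j$ differs from $O_t$ by at most $CK^3\eta^{1/2}(1+J|t|)$. Removing $\Pi_K$ from the initial state costs a negligible amount.
\end{proof}

For the condensate in Eq.~\eqref{bec}, the modulus of the second term in Eq.~\eqref{phase} is
\begin{equation}
N|c_ic_j|\,\big|1+|c_i|^2(e^{iUt}-1)+|c_j|^2(e^{-iUt}-1)\big|^{N-1}\longrightarrow\nu\,e^{-2\nu(1-\cos Ut)},
\end{equation}
where the limit is $N\to\infty$ with $N|c_i|^2=N|c_j|^2=\nu$. This is the familiar collapse and revival of isolated wells~\cite{Greiner}. Here it occurs with the tunneling left on. Theorem~\ref{th:phase} covers a full period whenever $U\gg J\eta^{1/3}$.

The two superfluid scenarios of Ref.~\cite{Marino} thus have counterparts in a single formula. For $Ut\ll1$, the coherences beat at the frequencies $\varepsilon_i-\varepsilon_j$ and the gas does not fragment. At $Ut=\pi$ and $\nu=1$, the normalized correlation $|g^{(1)}|^2$ between sites falls to $e^{-8}$, which looks like a Mott state. It is not one. By Eq.~\eqref{frozen}, the on-site $g^{(2)}$ stays at $1-1/N$ up to $O(\eta^{1/3})$, and the coherence returns at $Ut=2\pi$.

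Reference~\cite{Marino} also reports correlation holes growing in $g^{(2)}$. Theorem~\ref{th:main} excludes this at nonresonant sites for small $\eta$. It does not decide the matter for the particular parameters simulated there.

\subsection{Continuum gas in a deep primary lattice}

Let $w_j(x)=w(x-j)$ be the lowest-band Wannier functions of $h$ on the line. Let $b_j$ be the corresponding annihilation operators and $J$ the nearest-neighbor tunneling energy. Set $\Delta=V_d/2$ and $U=g\int w^4$.

\begin{theorem}\label{th:cont}
Fix $\beta$, $\kappa$, $U/J$, $\Delta/J$, an integer $r$ and $t_0>0$. Let $\psi$ be a normalized admissible lowest-band state occupying sites $1,\dots,S$. Let $O_j$ act on the modes $j,\dots,j+r$, with $\|O_j\|\le1$. Then, as $V_p\to\infty$,
\begin{equation}
\frac1S\sum_{j=1}^S\big|\av{O_j}_t^{\mathcal H}-\av{O_j}_t^{H}\big|\longrightarrow0,
\end{equation}
where $H$ is taken on $\Lambda=\mathbb Z$. The convergence is uniform in $N$, $S$, $\phi$, $\psi$, $O_j$ and $J|t|\le t_0$.
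\end{theorem}

The proof is in Appendix~\ref{app:cont}. Now take $\beta$ and $\eta$ as in Theorem~\ref{th:main}, $t_0=JT$, and $S\ge\eta^{-1/12}$. There is then a lattice depth, independent of $N$ and $S$, beyond which the counting statistics of the full Hamiltonian~\eqref{cont} are frozen up to time $T$. More precisely, the total variation distance between the laws of $n_j$ at times $t$ and $0$, averaged over $j$, is at most $C\eta^{1/13}$.

\subsection{Integer filling, stability of the fermionized Mott insulator for all times}

The fermionized regime lies outside the single-band description, so we treat it directly. Take Eq.~\eqref{cont} with hard walls at $1/2$ and $S+1/2$, with $N=\nu S$ for an integer $\nu\ge1$, and with $0<g\le\infty$.

Let $e_n$ be the ground-state energy of $n$ bosons in one cell $[-1/2,1/2]$ at $V_d=0$, with Neumann conditions and $e_0=0$. Let $\Omega$ be the ground state for $n=\nu$, and $\gamma$ the gap above it. Let $e_\nu+\chi$ be the corresponding Dirichlet energy. Define
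\[
\mu_+=\inf_{n>\nu}\frac{e_n-e_\nu}{n-\nu},\qquad\mu_-=\max_{n<\nu}\frac{e_\nu-e_n}{\nu-n},\qquad\Gamma=\mu_+-\mu_- .
\]
With $\mathsf n_j$ the number of atoms in cell $j$, the densities of number defects and of internal excitations are
\[
d(t)=\frac1S\sum_j\av{|\mathsf n_j-\nu|}_t,\qquad u(t)=\frac1S\sum_j\big\langle\one[\mathsf n_j=\nu]-|\Omega\rangle\langle\Omega|_j\big\rangle_t .
\]
The mean probability that a cell is not in the state $\Omega$ is at most $d+u$.

\begin{theorem}\label{th:mott}
Start from the ground state at $V_d=0$ and quench to $V_d<\Gamma$. For all $S$, $\beta$, $\phi$ and all times,
\begin{equation}\label{mott}
\frac{\Gamma-V_d}2\,d(t)+\gamma\,u(t)\le2\chi+\pi\beta V_d\sqrt{\frac{\nu(e_\nu+\chi+\nu V_d)}{V_p}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal H_0$ be the prequench Hamiltonian. As a quadratic form, it is the restriction of a sum of Neumann cell Hamiltonians $\mathcal K_j$. With $\mu=(\mu_++\mu_-)/2$, each cell obeys
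\[
\mathcal K_j-e_\nu-\mu(\mathsf n_j-\nu)\ge\frac\Gamma2|\mathsf n_j-\nu|+\gamma\big(\one[\mathsf n_j=\nu]-|\Omega\rangle\langle\Omega|_j\big).
\]
Summing over $j$ gives $\Gamma d(t)/2+\gamma u(t)\le\av{\mathcal H_0}_t/S-e_\nu$. A product of Dirichlet states shows that the right side is at most $\chi$ at $t=0$. In particular, $d(0)\le2\chi/\Gamma$.

By energy conservation, $\av{\mathcal H_0}_t-\av{\mathcal H_0}_0=\av{\sum v}_0-\av{\sum v}_t$. In cell $j$, write $v(x)=v(j)+[v(x)-v(j)]$. Since $0\le v\le V_d$ and $\sum_j(\mathsf n_j-\nu)=0$, the first part contributes at most $SV_d[d(0)+d(t)]/2$.

The second part obeys $|v(x)-v(j)|\le(\pi\beta V_d/2)|\sin\pi x|$. All terms of $\mathcal H$ are nonnegative, so at every time
\[
V_p\Big\langle\sum_a\sin^2\pi x_a\Big\rangle\le\av{\mathcal H}\le S(e_\nu+\chi+\nu V_d).
\]
By Cauchy-Schwarz, the second part contributes at most $S$ times the last term of Eq.~\eqref{mott}. Finally, $V_d\,d(0)/2\le\chi$.
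\end{proof}

For $g=\infty$, the energy $e_n$ is the sum of the $n$ lowest one-particle levels. The harmonic approximation then gives $\Gamma=\gamma=2\sqrt{V_pE_r}\,[1+o(1)]$ as $V_p\to\infty$.

To bound $\chi$, multiply $\Omega$ in each coordinate by a smooth cutoff that equals one for $|x|\le1/4$ and vanishes at the cell edges. The mean number of atoms outside $|x|\le1/4$ is at most $2e_\nu/V_p$, so $\chi=O(e_\nu/V_p)=O(V_p^{-1/2})$. For $V_d\le(1-\vartheta)\Gamma$ with fixed $\vartheta>0$, we obtain
\begin{equation}\label{dimer}
\sup_{S,\,t}\,[d(t)+u(t)]=O(V_p^{-1/4}).
\end{equation}
For $\nu=2$, the state $\Omega$ is the fermionized dimer, which thus survives indefinitely in all but a small fraction of the wells.

Equation~\eqref{dimer} also holds for finite $g$, large enough depending on $V_p$. Indeed, each cell eigenvalue converges as $g\to\infty$. The ratio $e_n/n$ is nondecreasing in $n$, so $(e_n-e_\nu)/(n-\nu)\ge e_n/n$, and only finitely many $n$ matter in $\mu_+$. At $V_p=15E_r$, the leading-order threshold is $7.7E_r$. This is consistent with the resilience observed at $V_d=5E_r$ in Ref.~\cite{Marino}.

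\section{Conclusion}\label{sec:conclusion}

We have proved that a strong quasi-periodic quench freezes the occupations of a finite-density Bose gas for a time longer than any power of $\Delta/J$. The bound holds for every interaction strength and system size, and it extends to the continuum in the deep-lattice limit. In this regime the quench preserves whatever number fluctuations it finds. Mott states remain Mott states away from rare resonances, and superfluids dephase without becoming Mott states. Fermionized Mott states are stable for all times when the secondary lattice is weaker than the gap.

Theorem~\ref{th:main} does not establish localization for infinite times, and its threshold $\eta_0$ is likely far below experimental values. Theorem~\ref{th:cont} gives no rate in $V_p$. Quantitative versions of these results, and an extension to the whole single-particle localized phase $\Delta>2J$, remain open.

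\appendix

\section{Integer polynomials at a typical point}\label{app:arith}

We prove Lemma~\ref{lem:arith}(i) by standard tools of metric number theory; see Ref.~\cite{Amoroso} for related transcendence measures. The Mahler measure $M(P)$ is the modulus of the leading coefficient times $\prod\max(1,|\alpha|)$ over the roots. It is multiplicative, at least one for nonzero integer polynomials, and at most the length.

We use two results of Mahler~\cite{Mahler}. A complex polynomial of degree $d$ has $|\mathrm{disc}|\le d^dM^{2d-2}$. The roots of a squarefree integer polynomial of degree $d$ are at least $(dM)^{-d}$ apart.

Consider the algebraic numbers whose minimal polynomials have degree at most $d$ and measure at most $M$, for integers $d,M\ge1$. Any two are roots of one squarefree integer polynomial of degree at most $2d$ and measure at most $M^2$. They are therefore at least $(2dM)^{-4d}$ apart, and at most $C(2dM)^{8d}$ of them lie in $|\alpha|\le2$.

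The set of $\beta\in[0,1]$ for which $z$ is within $(2dM)^{-10d}$ of one of them has measure at most $C(2dM)^{-2d}$. This is summable over $d$ and $M$. By the Borel-Cantelli lemma, for almost every $\beta$ the number $z$ is transcendental and satisfies
\[
|z-\alpha|\ge(2dM)^{-C_\beta d}
\]
for every algebraic $\alpha$ of degree $d$ and measure $M$.

Let $Q$ be an irreducible integer polynomial of degree $d\ge1$ and measure $M$. Let $\alpha$ be its root nearest to $z$, and write $Q=(x-\alpha)Q_1$. For $d\ge2$,
\[
1\le|\mathrm{disc}\,Q|=|Q'(\alpha)|^2\,|\mathrm{disc}\,Q_1|,
\]
so $|Q'(\alpha)|\ge(dM)^{-d}$. The same bound is trivial for $d=1$. Every other root $\alpha'$ obeys $|z-\alpha'|\ge|\alpha-\alpha'|/2$. Hence
\[
|Q(z)|\ge2^{1-d}|z-\alpha|\,|Q'(\alpha)|\ge(2dM)^{-C'_\beta d}.
\]
The irreducible factors of $P$ have measure at most $Y$, and their degrees add up to at most $n$. Multiplying their bounds proves the claim.

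\section{Proof of Theorem~\ref{th:cont}}\label{app:cont}

\subsection{One-particle input and energy bound}

Here constants may also depend on the fixed parameters of the theorem, and $o(1)$ refers to $V_p\to\infty$. Put $\omega=\sqrt{V_p}$. Let $\mathcal P$ project on the lowest band of $h$, and let $E_0$ be the mean energy of that band. We use the following standard semiclassical facts~\cite{Harrell,Outassourt,FS}:
\begin{itemize}
\item $E_0\le C\omega$, and $h-E_0\ge c\omega$ on the higher bands.
\item The lowest band is $E_0-2J\cos k+o(J)$, uniformly in $k$, and $J\to0$.
\item $w$ is real, and $|w(x)|\le e^{-c\omega|x|}$ for $|x|\ge1/4$.
\end{itemize}
From $\av{w|h|w}=E_0$ and the tail bound we get $\|xw\|_2^2\le C/\omega$, and hence $\|w\|_1\le C\omega^{-1/4}$. The inequality $|f(x)|^2\le\|f\|_2\|f'\|_2$ gives $\sum_i|w_i|\le C\omega^{1/4}$. It also bounds the diagonal kernel of the spectral projector of $h$ below energy $E$ by $\sqrt E$. By H\"older's inequality, $\int w^4$ is of order $\sqrt\omega$, so $g\sqrt\omega$ is comparable to $U$.

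Let $\Psi(x)$ be the field operator. For $m\ge1$, let $\Theta_m$ be its part with $h-E_0\in[2^{m-1}c\omega,2^mc\omega)$, and let $N_m$ be the number of atoms in that shell.

Admissibility gives $N\le CS$. It also bounds the initial interaction energy by $Cg\int(\sum_{i=1}^S|w_i|)^4\le CJS$. Energy conservation then implies that, at all times,
\begin{equation}\label{energy}
\omega\sum_{m\ge1}2^m\av{N_m}+g\int\|\Psi(x)^2\psi\|^2dx\le CJS .
\end{equation}
From now on $\psi$ denotes the evolved continuum state.

\subsection{Equation of motion for test observables}

Fix a finite set $W_0$ and a bound $M$. For $j=1,\dots,S$, let $F_j$ be a number-conserving operator on the modes $W=W_0+j$. Assume that $\|F_j\|\le1$ and that $F_j$ vanishes when these modes hold more than $M$ atoms. Since $w\in H^1$, each $F_j$ preserves the form domain of $\mathcal H$. We claim that, uniformly,
\begin{equation}\label{ehr}
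\frac1S\sum_j\big|\av{[\mathcal H-H,F_j]}\big|=o(J).
\end{equation}

\emph{One-body terms.} Let $k$ be the difference of the one-body parts of $\mathcal H$ and $H$, with the constant $E_0+V_d/2$ removed. The functions $(v-V_d/2-\varepsilon_i)w_i$ have norms $O(\Delta\omega^{-1/2})$ and exponentially small mutual overlaps. Together with the form of the band, this gives $\|k\mathcal P\|=o(J)$.

Only terms of $k$ that involve a mode in $W$ fail to commute with $F_j$. They contribute at most $C\sum_{i\in W}\|b(kw_i)\psi\|+o(J)$, where $b(f)$ annihilates $f$. Since $\sum_i\|b(kw_i)\psi\|^2\le\|k\mathcal P\|^2N$, the average over $j$ is $o(J)$.

\emph{Interaction terms.} Assume $U>0$, since otherwise there are none. Write $\Psi=\Phi+\Theta$, with
\[
\Phi=\sum_{i\in W}w_ib_i,\qquad\Theta=\sum_{m\ge0}\Theta_m,\qquad\Theta_0=\sum_{i\notin W}w_ib_i .
\]
The field $\Theta$ and its adjoint commute with all operators on $W$. The term without $\Phi$ therefore commutes with $F_j$. The term without $\Theta$ is the Bose-Hubbard interaction on $W$, up to coefficients that are $o(J)$.

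For the mixed terms, a tilde denotes multiplication of a field or Wannier function by $\omega^{-1/4}$, so that $|\tilde w|\le C$. Introduce
\[
d\mu_j=\omega^{1/4}\sum_{i\in W}|w_i(x)|\,dx,\qquad [\![Y]\!]^2=\frac1S\sum_j\int\|Y(x)\psi\|^2d\mu_j .
\]
Each $\mu_j$ has mass at most $C$, and $\sum_jd\mu_j\le C\sqrt\omega\,dx$. Every mixed term contains a Wannier function from $W$. Up to adjoints, its contribution is therefore bounded by $CJ\int d\mu_j$ of the modulus of one of
\begin{equation}\label{four}
\av{X\tilde\Theta},\qquad\av{\tilde\Theta^\dagger X\tilde\Theta},\qquad\av{\tilde\Theta^\dagger X\tilde\Theta^2},\qquad\av{X\tilde\Theta^2}.
\end{equation}
Here $X$ is the commutator of $F_j$ with a monomial in the modes of $W$. It is bounded, and $X=X\Pi$, where $\Pi$ projects on at most $M+2$ atoms in $W$.

The decay of $w$ and Minkowski's inequality give $[\![\tilde\Theta_0]\!]=o(1)$. Equation~\eqref{energy} gives
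\[
[\![\tilde\Theta_m]\!]^2\le C2^{-m}J/\omega\quad(m\ge1),\qquad[\![\tilde\Psi^2]\!]\le C .
\]
Hence $[\![\tilde\Theta]\!]=o(1)$, and the first two expressions in Eq.~\eqref{four} contribute $o(J)$ on average. For the third, use $\Theta^2=\Psi^2-2\Phi\Theta-\Phi^2$. The operators $\Pi\tilde\Phi$ and $\Pi\tilde\Phi^2$ are bounded, so $[\![\Pi\tilde\Theta^2]\!]\le C$. By Cauchy-Schwarz, this term is $o(J)$ as well.

For the fourth, write $\Theta^2=\sum_m(\Theta_{\le m}+\Theta_{<m})\Theta_m$, and move the first factor onto the left vector. The commutation relations and the kernel bound give $[\![\tilde\Theta_{\le m}^\dagger]\!]\le C2^{m/4}$. The averaged contribution is thus at most
\[
CJ\sum_{m\ge0}2^{m/4}[\![\tilde\Theta_m]\!]\le o(J)+CJ\sqrt{J/\omega}\sum_{m\ge1}2^{-m/4}=o(J).
\]
This proves Eq.~\eqref{ehr}.

\subsection{Comparison of the two evolutions}

We may replace each $O_j$ by its number-conserving part. Fix $\tau\ge\max(2,t_0)$ and $\zeta\le1/2$.

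The proof of Lemma~\ref{lem:window} uses only operator inequalities and the equation of motion for test observables. The norms, supports and cutoffs of these observables are bounded in terms of $\tau$, $\zeta$ and $r$ alone. By Eq.~\eqref{ehr}, both steps therefore apply to the continuum state after averaging over $j$, with an additional error $o(1)$.

In the averaged estimates, each occupation has mean at most $N/S\le C$. The last term of Eq.~\eqref{mom}, with the supremum now taken after the average, is at most $CR^{q-1}\zeta|I|$. It vanishes as $\zeta\to0$, because $|I|\le2\tau\ln(1/\zeta)+3$.

Let $V_p\to\infty$ and then $\zeta\to0$. On average over $j$, both evolutions are then within $C\tau^{-5}$ of the same truncated evolution in Eq.~\eqref{window}. Since $\tau$ is arbitrary, the theorem follows.

\end{document}
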